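\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\title{\vspace{-1.2cm}Sublogarithmic domination in 3-tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROB}[THM]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
In a 3-tournament, one vertex of every triple is chosen as its tail, and the tail dominates the other two. Kor\'andi and Sudakov proved that the domination number of 3-tournaments is unbounded, and asked how fast it can grow with the number of vertices $n$. Their bounds were a power of $\log^* n$ from below and $\log_2 n$ from above. We show that every 3-tournament has a dominating set of size $O((\log n)^{5/6})$, and that $\Omega((\log n)^{1/2})$ vertices are sometimes necessary. The growth is thus polylogarithmic, but polynomially slower than for ordinary tournaments. The upper bound comes from a theorem on Markov chains: a chain that loses information fast enough contains a directed triangle.
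\end{abstract}

\medskip
A classical theorem of Erd\H{o}s \cite{E} says that the largest domination number of a tournament on $n$ vertices is $(1+o(1))\log_2 n$. We study the same quantity for triples. Following Gy\'arf\'as, we obtain an \emph{$r$-tournament} by choosing one vertex, the \emph{tail}, in every $r$-element subset of a vertex set. A set $X$ is \emph{dominating} if each of the remaining vertices lies in an $r$-set with tail in $X$, and the \emph{domination number} is the size of a smallest dominating set. Let $\gamma(n)$ be the largest domination number of a 3-tournament on $n$ vertices.

Gy\'arf\'as conjectured that $\gamma(n)$ is unbounded. This was proved by Kor\'andi and Sudakov \cite{KS}, who obtained a lower bound polylogarithmic in $\log^* n$ and observed that the greedy algorithm gives $\gamma(n)\le\log_2 n$. They raised the first question below. The second is due to Caro and Hansberg \cite{CH}.

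\begin{PROB}~
\begin{enumerate}
\item How fast does $\gamma(n)$ grow?
\item Is $\gamma(n)\ge c(\log n)^{\alpha}$ for some constants $c,\alpha>0$?
\end{enumerate}
\end{PROB}

We show that the answer to the second question is yes, but that $\alpha$ cannot be taken close to 1. To our knowledge, even $\gamma(n)=o(\log n)$ was not known.

\begin{THM}\label{main}
There are constants $c_1,c_2>0$ such that for all $n\ge3$,
\[ c_1(\log n)^{1/2}\le \gamma(n)\le c_2(\log n)^{5/6}. \]
\end{THM}

\medskip
As in \cite{KS}, the problem is really one about directed graphs. A digraph has \emph{property $S_k$} if every set of at most $k$ vertices has a common in-neighbor. Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW} used a theorem of Haight \cite{H} to construct such digraphs with arbitrarily large girth, and the weak lower bound in \cite{KS} reflects their enormous size. If only loops and 2-cycles are forbidden, then by Erd\H{o}s's theorem the number of vertices needed is $2^{(1+o(1))k}$. Our main result is that forbidding directed triangles changes the power of $k$ in the exponent.

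\begin{THM}\label{digraph}~
\begin{enumerate}
\item If an $n$-vertex digraph with property $S_k$ has no loop and no directed triangle, then $n\ge\exp(ck^{6/5})$, where $c>0$ is an absolute constant.
\item For large $k$, there is a digraph of girth at least $4$ with property $S_k$ on at most $16^{(k+1)^2}$ vertices.
\end{enumerate}
\end{THM}

\begin{proof}[Proof of Theorem \ref{main}]
Given a 3-tournament with domination number greater than $k$, put $v\to x$ if $v\ne x$ and $x$ is not the tail of any triple containing $v$. This digraph has property $S_k$. It has no directed triangle, as the tail of a triple has no in-neighbor in that triple. Hence $k=O((\log n)^{5/6})$.

For the lower bound we use the reduction from \cite{KS}. Take the digraph from the second part of Theorem \ref{digraph}, with $k$ as large as possible, and duplicate vertices until there are exactly $n$. This preserves both of its properties. Every triple induces an acyclic digraph, so we can choose a source in it as its tail. A common in-neighbor of a set $X$ is then not dominated by $X$, and so $\gamma(n)>k$.
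\end{proof}

The construction is short, so we give it first. It adds a level to the bounded labeling scheme of Alon, Attiya, Dolev, Dubois, Potop-Butucaru and Tixeuil \cite{AADDPT}, which excludes 2-cycles.

\begin{proof}[Proof of Theorem \ref{digraph}, part 2]
Let $m=(k+1)^2$, and let $\mathcal T$ consist of $4^m$ independent uniformly random subsets of a set $\Omega$ of size $4^k$. With probability at least $1-4^{km}(e^{-2^m}+e^{-2^k})>0$, any $m$ elements of $\Omega$ lie in a common member of $\mathcal T$, and no $k$ members cover $\Omega$. Fix such a family.

The vertices are the triples $(x,S,T)$ with $x\in S\subseteq T\in\mathcal T$ and $|S|\le k+1$. There are at most $4^{k(k+1)}4^m\le16^m$ of them. Put $u\to v$ if
\[ x_v\in S_u,\qquad S_v\subseteq T_u,\qquad x_u\notin T_v. \]
If there is a walk of length at most 2 from $u$ to $w$, then $x_w\in T_u$, so $w\not\to u$. Thus the girth is at least 4. Given $v_1,\dots,v_k$, pick $x$ outside $\bigcup_i T_{v_i}$, let $S=\{x,x_{v_1},\dots,x_{v_k}\}$, and pick $T\in\mathcal T$ containing $\{x\}\cup\bigcup_iS_{v_i}$. Then $(x,S,T)$ is a common in-neighbor of the $v_i$.
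\end{proof}

\medskip
The first part of Theorem \ref{digraph} follows from a statement about Markov chains. All random variables below take finitely many values, $H$ denotes entropy, $I$ mutual information and $\KL$ relative entropy, and logarithms are natural. Call a pair $(X,X')$ of identically distributed random variables \emph{$(k,s)$-contracting} if $I(X;X')\le s$ and
\begin{equation}\label{contr}
I(Q;X')\le I(Q;X)/k
\end{equation}
for every $Q$ that is conditionally independent of $X'$ given $X$.

\begin{THM}\label{chain}
There is a constant $c_0$ with the following property. If $s$ is a positive integer, $k\ge c_0s^5$, and $(X,X')$ is $(k,s)$-contracting, then there are $a,b,c$ such that $(X,X')$ takes each of the values $(a,b)$, $(b,c)$, $(c,a)$ with positive probability.
\end{THM}

To get such a pair from property $S_k$ we use a fixed point. The same fixed point appears in work on Condorcet winning sets and on domination in tournaments; see Colinot and Newman \cite{CN} and their references.

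\begin{proof}[Proof of Theorem \ref{digraph}, part 1]
For every $k$-tuple of vertices fix a common in-neighbor $\phi(x_1,\dots,x_k)$. By Brouwer's theorem there is a distribution $\mu$ on the vertices such that if $X_1,\dots,X_k$ are independent with law $\mu$, then $X=\phi(X_1,\dots,X_k)$ also has law $\mu$. Let $X'=X_J$, where $J$ is an independent uniform index. Then $X\to X'$ is always an edge. If $Q$ is generated from $X$ using fresh randomness, then
\[ I(Q;X')\le I(Q,J;X')=\frac1k\sum_jI(Q;X_j)\le\frac1kI(Q;X_1,\dots,X_k)\le\frac1kI(Q;X). \]
Taking $Q=X$, we see that the pair is $(k,s)$-contracting for $s=\lceil(\log n)/k\rceil$. Our digraph has no closed walk of length 3, so $k<c_0s^5$ by Theorem \ref{chain}. Hence either $k<c_0$ or $k^6<32c_0(\log n)^5$. As $n\ge2$, the claim follows in both cases.
\end{proof}

\medskip
It remains to prove Theorem \ref{chain}. The plan is to find three distributions on edges that fit together as the sides of a triangle, two of which are pseudorandom. A counting argument then gives an actual triangle. Two consecutive steps of the Markov chain can be made pseudorandom by conditioning on a limited amount of information. The main difficulty is to make sure that the third side survives this conditioning, and this is where \eqref{contr} is used.

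Suppose that the theorem is false. Then for every integer $\omega\ge2$ there is a counterexample with
\[ k\ge\omega^8s^5. \]
All asymptotic notation refers to $\omega\to\infty$, and we assume that $\omega$ is large. Let $\mu$ be the law of $X$, and let
\[ C^-,\ A,\ B,\ C,\ A^+ \]
be a Markov chain in which each consecutive pair has the law of $(X,X')$. We fix
\[ \lambda=\frac1{\omega s},\qquad \lambda'=\frac1{\omega^3s^2},\qquad \kappa=\frac1{\omega^5s^4},\qquad L=3\omega^2s^2. \]

We say that $Y$ is \emph{drawn from} $G$ if it is generated from $G$ using fresh randomness. Conditional laws given null events are fixed arbitrarily. We write $\approx$ between two laws, or two random variables, if the total variation distance of the laws is $o(1)$. This relation is preserved when a further variable is drawn by the same rule on both sides. By Pinsker's inequality, if $I(V;Y\mid G)=o(1)$, then the law of $(V,G,Y)$ changes by $o(1)$ when $Y$ is redrawn from its conditional law given $G$ alone. We will also use the following case of the chain rule: if $E$ is conditionally independent of $V$ given $(V',G)$, then
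\begin{equation}\label{drop}
I(V;V'\mid G,E)=I(V;V'\mid G)-I(E;V\mid G).
\end{equation}

Mutual information can change a lot under $\approx$, so we need a truncation. Suppose that $I(Y;V\mid G)\le\ell$, and let $\rho_g$ be the law of $Y$ given $G=g$. Let $K(\cdot\mid v,g)$ be the law of $Y$ given $V=v$, $G=g$ if its relative entropy with respect to $\rho_g$ is at most $\omega\ell$, and let it be $\rho_g$ otherwise. We call $K$ the \emph{capped rule} for $(Y;V\mid G)$. By Markov's inequality, redrawing $Y$ by this rule changes the law of $(V,G,Y)$ by at most $1/\omega$. Moreover, if $(V^*,G^*,E)$ has any law and $Y^*$ is drawn from $(V^*,G^*)$ by the rule $K$, then
\begin{equation}\label{cap}
I(Y^*;V^*\mid G^*,E)\le\E\,\KL\big(K(\cdot\mid V^*,G^*)\,\|\,\rho_{G^*}\big)\le\omega\ell.
\end{equation}

Our notion of pseudorandomness is as follows. For a pair $(V,V')$ with \emph{weights} $\delta,\delta'\in(0,1)$, define
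\begin{align*}
F(Y\mid G)&=I(V;V'\mid G,Y)+\delta I(Y;V\mid G)+\delta'I(Y;V'\mid G),\\
\Delta(G)&=I(V;V'\mid G)-\inf_QF(Q\mid G),
\end{align*}
where $Q$ ranges over the variables drawn from $(V,V',G)$. We call $\Delta(G)$ the \emph{irregularity} of the pair given $G$, and simply its irregularity when $G$ is constant. Note that $\Delta(G)\ge0$, that $\Delta(G)$ is the average of the irregularities of the conditional laws of $(V,V')$ given $G=g$, and that raising a weight cannot increase it. By the chain rule,
\begin{equation}\label{refine}
\inf_QF(Y,Q\mid G)=F(Y\mid G)-\Delta(G,Y).
\end{equation}
Also, if $E$ is conditionally independent of $(V,Y)$ given $(V',G)$, then
\begin{equation}\label{mono}
F(Y\mid G,E)\le F(Y\mid G)-(1-\delta)I(E;V\mid G,Y)-\delta'I(E;Y\mid G).
\end{equation}
To see this, apply \eqref{drop} to the first and third terms of $F$, and use $I(Y;V\mid G,E)\le I(Y;V\mid G)+I(E;V\mid G,Y)$ for the second. The same holds with the roles of $V$ and $V'$ exchanged.

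\medskip
We start with the counting lemma. Its first step is an approximate form of Nair's characterization of hypercontractivity \cite{N} (compare \cite{LCCV}). The rest is the moment argument of Kelley and Meka \cite{KM}, which was adapted to graphs in \cite{KLM} and \cite{FHHK}.

\begin{LEM}\label{triangle}
Let $\sigma=30s$, and let $\pi_1,\pi_2,\pi_3$ be laws of pairs $(a,b)$, $(b,c)$, $(c,a)$, each with mutual information at most $\sigma$. Suppose that the two marginals of each letter are at distance $o(1)$, and that $\pi_1$ and $\pi_2$ have irregularity $o(1)$ for the weights $\lambda,\lambda$. Then $\pi_1(a,b)\pi_2(b,c)\pi_3(c,a)>0$ for some $a,b,c$.
\end{LEM}

\begin{proof}
Put $\eta=10^{-3}$ and $M=\exp(10^6\sigma)$. For each $\pi_i$, consider the logarithm of its density with respect to the product of its marginals. Under $\pi_i$, this has mean at most $\sigma$, and its negative part has mean at most 1. So the density exceeds $M$ with $\pi_i$-probability at most $2\cdot10^{-6}$.

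Let $(V,V')$ have law $\pi_1$, with marginals $\alpha$ and $\beta_1$. As long as there is a rectangle $S\times S'$ whose not yet deleted part $R$ satisfies
\[ \pi_1(R)>e^\eta\big(\alpha(S)\beta_1(S')\big)^{1-\lambda}, \]
delete $R$. Let $R_1,R_2,\dots$ be the deleted sets and $\theta$ their total mass. With $\tau=\eta/2$, let $Q=j$ with probability $\tau$ when $(V,V')\in R_j$, and let $Q=0$ in all other cases. We have
\[ I(V;V')-F(Q)=(1-\lambda)\big(I(Q;V)+I(Q;V')\big)-I(Q;V,V'). \]
Expand each term on the right as an average of relative entropies over the values of $Q$. A law supported on $S$ has relative entropy at least $\log(1/\alpha(S))$ with respect to $\alpha$, and similarly for $S'$, so a value $j\ge1$ contributes at least $\tau\eta\,\pi_1(R_j)$. Bounding relative entropy by $\chi^2$-divergence, the value 0 contributes at least $-\tau^2\theta(1-\theta)/(1-\tau\theta)\ge-\tau^2\theta$. The irregularity is therefore at least $\theta\eta^2/4$, and so $\theta=o(1)$.

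Let $f_a(b)=\pi_1(a,b)/(\alpha(a)\beta_1(b))$ if $(a,b)$ was not deleted and this ratio is defined and at most $M$, and let $f_a(b)=0$ otherwise. Define $g_c(b)$ in the same way from $\pi_2$, whose marginals we call $\beta_2$ and $\nu$. We use the inner product
\[ \ip fg=\sum_b\min(\beta_1(b),\beta_2(b))f(b)g(b), \]
for which $1-o(1)\le\ip11\le1$. Note that $\sum_b\beta_1(b)f_a(b)\le1$ for every $a$, and $\sum_a\alpha(a)f_a(b)\le1$ for every $b$. Hence $\ip{f_a}1\le1$, and its average with respect to $\alpha$ is at least $1-2\cdot10^{-6}-o(1)$. Call $a$ \emph{good} if $\ip{f_a}1\ge1-\eta$. The other $a$ have $\alpha$-measure at most $0.003$. Put $u_a=f_a-1$ for good $a$, and $u_a=0$ otherwise. Define good $c$ and the functions $v_c$ in the same way from $g_c$.

Fix $a'$ and $t>0$, and let $S=\{a:\ip{f_a}{f_{a'}}>t\}$. Splitting $f_{a'}$ into level sets and using that the deletion has stopped, we get
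\[ t\alpha(S)\le e^\eta\alpha(S)^{1-\lambda}\int_0^M\beta_1(f_{a'}>x)^{1-\lambda}\,dx\le e^\eta M^\lambda\alpha(S)^{1-\lambda}, \]
where the last step is H\"older's inequality. So $\alpha(S)\le(\xi/t)^{1/\lambda}$, where $\xi=e^\eta M^\lambda=e^{\eta+o(1)}$. Let $d$ be the smallest even integer with $d\ge\log M+3$, and let $q=100d$. As $1/\lambda\ge2q$, integrating this tail bound shows that for independent $a,a'$ with law $\alpha$,
\[ \E\max(1,\ip{f_a}{f_{a'}})^q\le2\xi^q. \]
If $a$ and $a'$ are good, then $1+\ip{u_a}{u_{a'}}$ differs from $\ip{f_a}{f_{a'}}$ by at most $2\eta$. Otherwise it equals 1. Thus
\[ \E(1+\ip{u_a}{u_{a'}})^q\le2\big((1+2\eta)\xi\big)^q\le2e^{q/100}=2e^d. \]
Every term in the binomial expansion of the left side is nonnegative, because $\E\ip{u_a}{u_{a'}}^j=\|\E u_a^{\otimes j}\|^2$. Since $\binom qd\ge100^d$, we obtain $\|\E u_a^{\otimes d}\|^2\le2(e/100)^d$. The same holds for $v_c$. So if $(a,c)$ has law $\alpha\times\nu$, the Cauchy--Schwarz inequality gives
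\[ \E\ip{u_a}{v_c}^d=\ip{\E u_a^{\otimes d}}{\E v_c^{\otimes d}}\le2(e/100)^d. \]
Let $\mathcal N$ be the set of pairs of good $a$ and good $c$ with $\ip{f_a}{g_c}=0$. On $\mathcal N$ we have $\ip{u_a}{v_c}\le-1/2$, so $(\alpha\times\nu)(\mathcal N)\le2(e/50)^d\le e^{-d}$.

Finally, choose $(c,a)$ according to $\pi_3$. Its marginals are at distance $o(1)$ from $\nu$ and $\alpha$, so with probability $1-o(1)$ their values at $c$ and $a$ are at most $2\nu(c)$ and $2\alpha(a)$. Hence, with probability more than $1/2$, both $a$ and $c$ are good and $\pi_3(c,a)\le4M\alpha(a)\nu(c)$. The pairs of this kind in $\mathcal N$ have total probability at most $4Me^{-d}<1/2$. So some pair has $\pi_3(c,a)>0$ and $\ip{f_a}{g_c}>0$, as needed.
\end{proof}

By \eqref{contr}, a variable that is drawn from $C^-$ and carries $o(k)$ information about it is almost independent of $A$. The next lemma gives a similar conclusion when the rule for drawing it depends on a later state of the chain.

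\begin{LEM}\label{feedback}
Let $Z$ be drawn from $B$. Let $K(\cdot\mid c,z)$ and $\rho_z$ be laws with $\KL(K(\cdot\mid c,z)\,\|\,\rho_z)\le L$ for all $c,z$. Draw $Y$ according to $K(\cdot\mid C^-,Z)$, and $\bar Y$ according to $\sum_c\mu(c)K(\cdot\mid c,Z)$. Then $(A,Z,Y)\approx(A,Z,\bar Y)$.
\end{LEM}

\begin{proof}
Let $t=\omega^2s$. Draw from $A$ conditionally independent copies $\bZ=(Z_1,\dots,Z_t)$ of $Z$, each through its own copy of $B$. The variables $C^-,Z_1,\dots,Z_{j-1}$ are conditionally independent given $A$, so their joint mutual information with $A$ is at most $js$. By \eqref{contr},
\[ \sum_{j\le t}I(Z_j;C^-,Z_1,\dots,Z_{j-1})\le t^2s/k=o(1). \]
Hence $(C^-,\bZ)\approx(C^*,\bZ^*)$, where $C^*,Z_1^*,\dots,Z_t^*$ are independent and have the same individual laws as before. By \eqref{drop} we have $I(A;C^-\mid\bZ)\le s$. Draw $A^*$ from $(C^*,\bZ^*)$ by the capped rule for $(A;C^-\mid\bZ)$. Then
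\begin{equation}\label{star}
(C^*,\bZ^*,A^*)\approx(C^-,\bZ,A)\qquad\text{and}\qquad I(A^*;C^*\mid\bZ^*)\le\omega s.
\end{equation}
Draw each $Y_j^*$ according to $K(\cdot\mid C^*,Z_j^*)$, and write $\bY^*=(Y_1^*,\dots,Y_t^*)$. By \eqref{star}, $(A^*,Z_j^*,Y_j^*)\approx(A,Z,Y)$ uniformly in $j$.

Given $C^*$, the pairs $(Z_j^*,Y_j^*)$ are independent and identically distributed, and each has mutual information at most $L$ with $C^*$. Let $N_i$ be a list of $i$ further such pairs drawn from $C^*$, and put $h_i=H(Z_1^*,Y_1^*\mid N_i)$. This sequence is nonincreasing and $h_0-h_i\le L$, so $h_i-h_{i+t}\le1/\omega$ for some $i\le\omega Lt$. Fix this $i$ and write $N=N_i$. Then
\[ H(\bZ^*,\bY^*\mid N)=h_i+\dots+h_{i+t-1}\ge th_i-t/\omega. \]
Since $N,Z_1^*,\dots,Z_t^*$ are independent, this gives the first inequality in
\[ \sum_jH(Y_j^*\mid Z_j^*,N)-\frac t\omega\le H(\bY^*\mid\bZ^*,N)\le\sum_jH(Y_j^*\mid Z_j^*,N,A^*)+\omega s. \]
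The second holds because $I(\bY^*;A^*\mid\bZ^*,N)\le I(\bY^*,N;A^*\mid\bZ^*)\le I(C^*;A^*\mid\bZ^*)$. It follows that for some $j$,
\begin{equation}\label{onej}
I(Y_j^*;A^*\mid Z_j^*,N)\le2/\omega.
\end{equation}

Now $I(N;C^*)\le iL\le9\omega^7s^5=o(k)$. So by \eqref{contr}, a list drawn from $C^-$ by the same rule has mutual information $o(1)$ with $A$, and hence with $(A,Z_j)$. By \eqref{star}, the law of $(A^*,Z_j^*,N)$ is then within $o(1)$ of the product of the laws of $(A,Z)$ and $N$. By \eqref{onej}, at a cost of $o(1)$ we may redraw $Y_j^*$ from its conditional law given $Z_j^*=z$ and $N$, which is $\E[K(\cdot\mid C^*,z)\mid N]$. Averaging over $N$ gives $(A^*,Z_j^*,Y_j^*)\approx(A,Z,\bar Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Let $F_1,\Delta_1$ refer to the pair $(A,B)$ with both weights equal to $\lambda$. Let $F_2,\Delta_2$ refer to the pair $(B,C)$ with weight $\lambda'$ on $B$ and weight $\lambda$ on $C$. Consider all ways to draw
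\[ U\text{ from }A,\qquad Z\text{ from }B,\qquad Y_1\text{ from }(A,B,U,Z),\qquad Y_2\text{ from }(B,C,Z), \]
and define
\[ \Phi=I(C^-;A\mid U)+F_1(Y_1\mid U,Z)+F_2(Y_2\mid Z)+\kappa I(U;A)+\kappa I(Z;B). \]
Constant variables give $\Phi\le3s$. Fix a choice for which $\Phi$ is at most $3s$ and within $\kappa$ of its infimum. Put $W=(U,Z,Y_1,Y_2)$, and write $p$ for the marginal and conditional laws of $(A,B,C,W)$. All terms of $\Phi$ are nonnegative, so
\begin{equation}\label{sizes}
I(Y_1;A\mid U,Z),\ I(Y_1;B\mid U,Z),\ I(Y_2;C\mid Z)\le\frac{3s}\lambda=\frac L\omega,\qquad I(Y_2;B\mid Z)\le\frac{3s}{\lambda'}.
\end{equation}
Similarly, $I(U;A)$ and $I(Z;B)$ are at most $3s/\kappa=o(k)$, and \eqref{contr} gives
\begin{equation}\label{names}
I(U;B)=o(1),\qquad I(Z;C)=o(1).
\end{equation}

\smallskip\noindent\emph{Consequences of minimality.}
We compare our choice with three others. First, draw $\tilde Y_2$ from $(B,Z)$ by the rule $p(y_2\mid b,z)$. Replace $Z$ by $(Z,\tilde Y_2)$ and $Y_1$ by $(Y_1,Q)$, where $Q$ is any variable drawn from $(A,B,U,Z,Y_1,\tilde Y_2)$. This last tuple has the same law as $(A,B,W)$. By \eqref{mono}, the term $F_2$ does not increase. The last term of $\Phi$ increases by $\kappa I(Y_2;B\mid Z)$. Applying \eqref{refine} and \eqref{mono} to $F_1$, and using $1-\lambda\ge\lambda$, we find that
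\[ \lambda I(Y_2;A,Y_1\mid U,Z)+\Delta_1(W)\le\kappa+3s\kappa/\lambda'=o(\lambda). \]
As $I(Y_2;U\mid Z)\le I(U;B)=o(1)$, this gives
\begin{equation}\label{first}
I(Y_2;A,U,Y_1\mid Z)=o(1),\qquad \Delta_1(W)=o(1).
\end{equation}

Second, draw $(\tilde Z,\tilde Y_1)$ from $(A,U)$ by the rule $p(z,y_1\mid a,u)$, and replace $U$ by $(U,\tilde Z,\tilde Y_1)$. By \eqref{drop}, the first term of $\Phi$ drops by $I(C^-;Z,Y_1\mid U)$. By \eqref{mono}, $F_1$ does not increase. The term $\kappa I(U;A)$ increases by $\kappa I(Z,Y_1;A\mid U)\le\kappa(s+L/\omega)=o(1)$. Hence
\begin{equation}\label{second}
I(C^-;Z,Y_1\mid U)=o(1).
\end{equation}

Third, replacing $Y_2$ by $(Y_2,Q)$ and using \eqref{refine} shows that
\begin{equation}\label{third}
\Delta_2(Z,Y_2)\le\kappa.
\end{equation}

The first side of our triangle will be $(A,B)$ conditioned on $W$. For the other two sides we build variables $W'$ and $W''$ such that
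\begin{equation}\label{fit}
(B,W')\approx(B,W),\qquad (C^-,W'')\approx(C,W'),\qquad (A,W'')\approx(A,W).
\end{equation}

\smallskip\noindent\emph{The second side.}
Draw $U'$ from $A^+$ by the rule $p(u\mid a)$. Then draw $Y_1'$ from $(B,U',Z)$ by the capped rule for $(Y_1;B\mid U,Z)$, with $\ell=L/\omega$. Put $W'=(U',Z,Y_1',Y_2)$ and $G=(Z,Y_2)$. We have
\[ I(B,G;C)=I(Z;C)+I(Y_2;C\mid Z)+I(B;C\mid G)\le s+L/\omega+3s=o(k). \]
So \eqref{contr}, applied to $(C,A^+)$, gives $I(U';B,G)=o(1)$. Also $I(U;B,G)=I(U;B)=o(1)$, and $U'$ has the same law as $U$. Thus $(B,G,U')\approx(B,G,U)$. Since $Y_1$ is conditionally independent of $Y_2$ given $(B,U,Z)$, the first relation in \eqref{fit} follows.

Next we show that $(B,C)$ has small irregularity given $W'$. Let $x=I(U';B\mid G)$ and $y=I(Y_1';C\mid G,U')$. Two applications of \eqref{drop} give
\begin{equation}\label{xy}
I(B;C\mid W')=I(B;C\mid G)-x-y.
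\end{equation}
By \eqref{cap} we have $I(U',Y_1';B\mid G)\le x+L$. Since $I(U';C\mid G)\le I(U';C)\le s$, we also have $I(U',Y_1';C\mid G)\le s+y$. On the other hand, \eqref{third} and \eqref{refine} imply
\[ I(B;C\mid G)-\kappa\le F_2(U',Y_1'\mid G)-\Delta_2(W'). \]
Substituting the three estimates into $F_2$, we obtain
\begin{equation}\label{side2}
(1-\lambda')x+(1-\lambda)y+\Delta_2(W')\le\kappa+\lambda'L+\lambda s=o(1).
\end{equation}

In particular $y=o(1)$, so the law of $(C,W')$ changes by $o(1)$ if $Y_1'$ is redrawn from its conditional law given $(U',Z,Y_2)$. We know that $W'\approx W$, and that $I(Y_1;Y_2\mid U,Z)=o(1)$ by \eqref{first}. So this conditional law can in turn be replaced by $p(y_1\mid u,z)$. Let $r(u\mid c)$ be the law of $U'$ given $C=c$, which is also the law of $U$ given $C^-=c$. We have shown that
\begin{equation}\label{common}
(C,W')\approx p(c,z,y_2)\,r(u\mid c)\,p(y_1\mid u,z).
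\end{equation}

\smallskip\noindent\emph{The third side.}
Let $K$ be the capped rule for $(Y_2;C\mid Z)$, again with $\ell=L/\omega$. Draw $Y_2''$ according to $K(\cdot\mid C^-,Z)$, and put $W''=(U,Z,Y_1,Y_2'')$. By \eqref{names}, both $I(U;Z)$ and $I(Z;C)$ are $o(1)$. Together with \eqref{second}, this yields
\[ (C^-,U,Z,Y_1)\approx\mu(c)\,r(u\mid c)\,p(z)\,p(y_1\mid u,z)\approx p(c,z)\,r(u\mid c)\,p(y_1\mid u,z). \]
Applying the rule $K$, we see that the law of $(C^-,W'')$ is within $o(1)$ of the right side of \eqref{common}. This proves the second relation in \eqref{fit}.

For the last relation, note that $\mu(c)p(z)K(y_2\mid c,z)\approx p(c,z,y_2)$. Summing over $c$ and using Lemma \ref{feedback}, we get
\[ (A,Z,Y_2'')\approx p(a,z)\,p(y_2\mid z). \]
The pair $(U,Y_1)$ is conditionally independent of $Y_2''$ given $(A,Z)$. Therefore
\[ (A,W'')\approx p(a,u,z,y_1)\,p(y_2\mid z)\approx(A,W), \]
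where the second step uses \eqref{first}. This completes the proof of \eqref{fit}.

\smallskip\noindent\emph{Finding the triangle.}
By \eqref{drop}, \eqref{xy} and $\Phi\le3s$, each of
\[ I(A;B\mid W),\qquad I(B;C\mid W'),\qquad I(C^-;A\mid W'') \]
is at most $3s$. For the last one, we first condition on $(U,Z,Y_1)$, which is conditionally independent of $C^-$ given $A$, and then on $Y_2''$, which is drawn from $(C^-,Z)$.

Choose $w$ according to the law of $W$. Let $\pi_1$ be the law of $(A,B)$ given $W=w$, let $\pi_2$ be the law of $(B,C)$ given $W'=w$, and let $\pi_3$ be the law of $(C^-,A)$ given $W''=w$. We apply Markov's inequality, keeping in mind that $W\approx W'\approx W''$. With probability at least $7/10-o(1)$, all three laws are defined and have mutual information at most $30s$. By \eqref{fit}, with probability $1-o(1)$ their corresponding marginals are at distance $o(1)$. By \eqref{first}, \eqref{side2} and $\lambda'\le\lambda$, with probability $1-o(1)$ both $\pi_1$ and $\pi_2$ have irregularity $o(1)$ for the weights $\lambda,\lambda$.

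So Lemma \ref{triangle} applies for some $w$. Each $\pi_i$ is supported on values that $(X,X')$ takes with positive probability. Hence the resulting $a,b,c$ contradict our assumption that $(X,X')$ is a counterexample.
\end{proof}

\medskip \noindent
\textbf{Remarks.}
\begin{itemize}
\item We have not determined the correct power of $\log n$ in Theorem \ref{main}, and we suspect that it is $1/2$. Replacing $s^5$ by $s^e$ in Theorem \ref{chain} would give $\gamma(n)=O((\log n)^{e/(e+1)})$. Our construction shows that no exponent $e<1$ is possible there.

\item Every $r$-tournament with $r\ge3$ has domination number $O(r+(\log n)^{5/6})$. Indeed, suppose that the domination number exceeds $k\ge r$, and define a digraph as in the proof of Theorem \ref{main}. A strong component with no entering edge has property $S_k$, and so more than $r$ vertices. A directed triangle in it could be grown into an $r$-set without a source, which is impossible, so Theorem \ref{digraph} applies. In the other direction, one can replace $S$ in our construction by a chain $S^1\subseteq\dots\subseteq S^{r-2}$ with $|S^i|\le(k+1)^i$, take $m=(k+1)^{r-1}$, and require each level of $v$ to lie in the next level of $u$. For fixed $r$ this gives girth greater than $r$, and hence $r$-tournaments with domination number $\Omega((\log n)^{1/(r-1)})$.

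\item Theorem \ref{digraph} also limits constructions like Haight's. Following \cite{ABS}, call a subset of a finite group $\Gamma$ \emph{$k$-universal} if it contains a left translate of every set of at most $k$ elements. For large $k$, a random subset of $\mathbb F_2^{2k}$ and its complement are both $k$-universal, and their sum misses 0. Three sets behave differently: there is an absolute $c'>0$ such that if $|\Gamma|\le\exp(c'k^{6/5})$, then any three $k$-universal sets satisfy $A_1A_2A_3=\Gamma$. To see this, join $(u_1,u_2,u_3)\in\Gamma^3$ to $(v_1,v_2,v_3)$ if $u_i^{-1}v_{i+1}\in A_i$ for all $i$ modulo 3. This digraph has property $S_k$, so it has a closed walk of length 3, which gives $1\in A_1A_2A_3$. The same applies to every left translate of $A_1$.
\end{itemize}

\end{document}
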